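\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\def\Aut{\operatorname{Aut}}
\def\Der{\operatorname{Der}}
\def\Ber{\operatorname{Ber}}
\def\Ind{\operatorname{Ind}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Rep{\operatorname{Rep}}
\def\gr{\operatorname{gr}}
\def\C{\mathbb{C}}
\def\G{\mathbb{G}}
\def\AAA{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\GG{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\JJ{\mathcal{J}}
\def\KK{\mathcal{K}}
\def\MM{\mathcal{M}}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\QQ{\mathcal{Q}}
\def\RR{\mathcal{R}}
\def\UU{\mathcal{U}}
\def\XX{\mathcal{X}}
\def\YY{\mathcal{Y}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fii{\mathfrak{i}}
\def\fj{\mathfrak{j}}
\def\fk{\mathfrak{k}}
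\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fo{\mathfrak{o}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\fu{\mathfrak{u}}
\def\fv{\mathfrak{v}}
\def\ev{{\bar 0}}
\def\od{{\bar 1}}
\def\sub{\subseteq}
\def\tS{\widetilde{S}}
\def\tH{\widetilde{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Sylow subgroups of arbitrary algebraic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serganova, Sherman and Vaintrob proved that the Sylow subgroups of a quasireductive supergroup are conjugate. We settle the same question for all complex affine algebraic supergroups. The Sylow subgroups of least dimension are always conjugate. There are at most $2^r$ conjugacy classes in all, where $r$ is the number of composition factors of Cartan type $\tS$. This bound is sharp, and we give a necessary and sufficient condition for there to be one class. We also characterize $0$-groups in this generality, and show that $GL(4|6)$ has infinitely many conjugacy classes of maximal quasireductive $0$-subgroups.
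\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

This paper extends the Sylow theory of supergroups from quasireductive supergroups to all affine algebraic supergroups over $\C$. The conjugacy theorem survives with a single obstruction, which comes from one family of simple Lie superalgebras.

\subsection{Quasireductive supergroups}
A subgroup $K$ of a finite group $G$ contains a Sylow $p$-subgroup exactly when the constants are a direct summand of the module of functions $G/K\to\mathbb{F}_p$. Serganova and Sherman \cite{SSh} carried this condition over to quasireductive supergroups, those $\GG$ whose even part $\GG_0$ has reductive identity component. They call a quasireductive subgroup $\KK$ \emph{splitting} if the constants are a direct summand of $\C[\GG/\KK]$. Minimal splitting subgroups are the \emph{Sylow subgroups}, and a supergroup without proper splitting subgroups is a \emph{$0$-group}. Building on \cite{SSh} and \cite{SV}, Serganova, Sherman and Vaintrob proved the following.

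\begin{thm}[{\cite[Thms.~1.1 and 1.5]{SSV}}]\label{thm SSV}
\leavevmode
\begin{enumerate}
\item Any two Sylow subgroups of a quasireductive supergroup $\GG$ are conjugate under $\GG_0$.
\item The Lie superalgebra of a quasireductive $0$-group is a central extension of
\[
\Big(\Big(\bigoplus_i\fs_i\otimes\C[\theta_i]\Big)\rtimes\fd\Big)\times\fv .
\]
Here the $\fs_i$ are simple Lie algebras, the $\theta_i$ are odd variables, $\fd$ is a subspace of $\bigoplus_i\C\partial_{\theta_i}$, and $\fv$ is odd abelian.
\end{enumerate}
\end{thm}

Many basic supergroups lie outside this theory, among them the automorphism supergroup of a Grassmann algebra and the other supergroups of Cartan type.

\subsection{Sylow subgroups in general}
Let $\GG$ be any affine algebraic supergroup, and let $U_\GG$ be the unipotent radical of $\GG_0$. We call a subgroup $\KK$ \emph{admissible} if $U_\KK\sub U_\GG$, and \emph{splitting} if it is admissible and the constants are a direct summand of $\C[\GG/\KK]$. Sylow subgroups and $0$-groups are then defined as before. For quasireductive $\GG$ these are the definitions of \cite{SSV}. For an ordinary algebraic group, the only Sylow subgroup is the unipotent radical. Admissibility cannot be weakened to affineness of $\GG/\KK$, even for ordinary groups (Example \ref{ex admissible}).

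Recall that for even $n\geq4$, the simple Lie superalgebra $\tS(n)$ consists of the vector fields on $\C^{0|n}$ which preserve the Berezin form $(1+\xi_1\cdots\xi_n)\,d\xi$. By $\dim\KK$ we mean the sum of the even and odd dimensions of $\KK$. Our main result is:

\begin{thm}\label{thm main}
Let $\GG$ be an affine algebraic supergroup. Let $r$ be the number of composition factors of its Lie superalgebra, with multiplicity, which are isomorphic to $\tS(n)$ for some even $n\geq4$.
\begin{enumerate}
\item The Sylow subgroups of $\GG$ of least dimension are conjugate under $\GG_0$.
\item The Sylow subgroups of $\GG$ form at most $2^r$ conjugacy classes, and this bound is attained for every $r$. In particular, if $r=0$ they are all conjugate.
\item The following are equivalent:
\begin{enumerate}
\item all Sylow subgroups of $\GG$ are conjugate;
\item all Sylow subgroups of $\GG$ have the same dimension;
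\item no splitting subgroup of $\GG$ has a quotient with Lie superalgebra $\tS(n)$, $n\geq4$.
\end{enumerate}
\end{enumerate}
\end{thm}

A Sylow subgroup of a finite group may be described either as a minimal subgroup of index prime to $p$, or as one of least order. For general supergroups these two descriptions differ, and the second always gives a single conjugacy class. Since quasireductive supergroups have $r=0$, Theorem \ref{thm main} contains Theorem \ref{thm SSV}(1).

We find the Sylow subgroups of all simple supergroups of Cartan type explicitly (Theorem \ref{thm cartan}). In type $\tS(n)$ there are exactly two classes. One appears because the invariant Berezin form on $\C^{0|n}$ has nonzero volume. The other is inherited from the supergroup of all automorphisms of $\C^{0|n}$.

\subsection{$0$-groups}
A second new phenomenon is that there are simple $0$-groups, namely the Hamiltonian supergroups in an odd number $n\geq5$ of variables. See Section \ref{section almost simple} for the notation in the next statement.

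\begin{thm}\label{thm 0groups}
An affine algebraic supergroup is a $0$-group if and only if it is connected, it has no nontrivial homomorphism to $\G_m$, and each of its almost simple quotients has Lie superalgebra $H(n)$ or $\tH(n)$ for an odd $n\geq5$.
\end{thm}

\subsection{Maximal $0$-subgroups}
It is observed in \cite[\S1.4]{SSV} that a maximal $0$-subgroup of a quasireductive supergroup need not be Sylow, and the authors expect such subgroups to form finitely many conjugacy classes. We show that this is not the case.

\begin{thm}\label{thm maximal}
The maximal quasireductive $0$-subgroups of $GL(4|6)$ form infinitely many conjugacy classes.
\end{thm}

\subsection{Relation to earlier work}
Theorem \ref{thm SSV} is an input to our argument. For Theorems \ref{thm main} and \ref{thm 0groups} we need it only for almost simple supergroups, and we do not reprove it in that case. We also use Kac's classification \cite{K} and Cheng's theorem on differentiably simple superalgebras \cite{Ch}.

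The idea of controlling splitting subgroups through the existence and uniqueness of invariant integrals is due to \cite{SSV}, where the integrals are built on compact CS manifolds. We obtain them algebraically, from a right adjoint of induction, in the manner of Grothendieck duality. The reduction to almost simple quotients imitates arguments with minimal normal subgroups from finite group theory.

The later work \cite{ESS} on the Green correspondence also assumes quasireductivity. Supergroups of Cartan type are constructed in \cite{Ga}. A subalgebra of $W(n)$ detecting the relative cohomology ring was found in \cite{BKN}, whereas a splitting subgroup detects all $\Ext$ groups between modules.

\subsection{Outline of article}
Section 2 fixes conventions. Section 3 determines when a homogeneous space has an invariant integral, and Section 4 deduces the formal properties of splitting subgroups. Section 5 treats almost simple supergroups. Theorems \ref{thm 0groups}, \ref{thm main} and \ref{thm maximal} are proved in Sections 6, 7 and 8 respectively.

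\section{Algebraic supergroups and admissible subgroups}

\subsection{Conventions}
Supergroups are affine and of finite type over $\C$, and subgroups are closed. The Lie superalgebras of $\GG,\KK,\NN,\dots$ are $\fg,\fk,\fn,\dots$, and $\GG^\circ$ is the identity component of $\GG$. We identify $\GG$ with the Harish-Chandra pair $(\GG_0,\fg)$, see \cite{CF}. The category $\Rep\GG$ includes infinite-dimensional modules. A character is a homomorphism to $\G_m$. Reductive groups may be disconnected, and simple Lie superalgebras are nonabelian.

For a subalgebra $\fii\sub\fg$, the smallest subgroup whose Lie superalgebra contains $\fii$ will be called the \emph{hull} of $\fii$. It is connected, its Lie superalgebra has odd part $\fii_\od$, and it normalizes or centralizes whatever $\fii$ does. If $\fii$ is abelian then so is its hull. If $\GG$ is connected and $\fii$ is an ideal, then the hull is normal.

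We call $\GG$ \emph{unipotent} if $\GG_0$ is. Every homogeneous element of $\fg$ then acts nilpotently on finite-dimensional modules, so by Engel's theorem every nonzero module has a nonzero invariant vector.

\subsection{Admissible subgroups}
A subgroup $\KK\sub\GG$ is admissible exactly when the image of $\KK_0$ in $\GG_0/U_\GG$ is reductive. Normal subgroups and subgroups containing $\GG_0$ are admissible.

\begin{lemma}\label{lem admissible}
Let $\KK\sub\HH\sub\GG$ be subgroups, and let $\NN$ be normal in $\GG$.
\begin{enumerate}
\item If $\HH$ is admissible in $\GG$, then $\KK$ is admissible in $\GG$ if and only if it is admissible in $\HH$.
\item If $\KK$ is admissible in $\GG$, then so is $\KK\NN$, and $\KK\cap\NN$ is admissible in $\NN$.
\item If $\NN\sub\KK$, then $\KK$ is admissible in $\GG$ if and only if $\KK/\NN$ is admissible in $\GG/\NN$.
\item If $\KK$ is admissible in $\GG$, then $\GG/\KK$ is affine and $\Ind_\KK^\GG$ is exact.
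\end{enumerate}
\end{lemma}

\begin{proof}
For (1)--(3), use that $U_\GG\cap\HH_0\sub U_\HH$ for every $\HH$, and that normal subgroups, quotients and extensions of reductive groups are reductive. For (4), the map $\GG_0/\KK_0\to\GG_0/\KK_0U_\GG$ is a homogeneous bundle with affine base and affine fibre $U_\GG/(U_\GG\cap\KK_0)$. Thus $\GG_0/\KK_0$ is affine. By \cite[Cor.~8.15]{MZ} this is equivalent to affineness of $\GG/\KK$, and induction is then exact because it takes global sections of an equivariant bundle.
\end{proof}

\section{Algebraic integrals}

As in \cite{SSV}, an \emph{integral} on $\GG/\KK$ is a $\GG$-invariant linear functional on $\C[\GG/\KK]$, even or odd. The next theorem extends Lemma 3.5 and Theorem 5.3 of \cite{SSV}. When $\KK$ is connected and $\GG$ is quasireductive, the determinant condition in it says that $\Ber(\fg/\fk)$ is trivial.

\begin{thm}\label{thm integral}
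Let $\KK\sub\GG$ be admissible. The space of integrals on $\GG/\KK$ has dimension at most one. It is nonzero if and only if $U_\GG\sub\KK$ and $\KK_0$ acts trivially on $\det(\fg_\od/\fk_\od)$.
\end{thm}

\begin{proof}
For an admissible subgroup, $\Ind_\KK^\GG$ is exact and commutes with direct sums. It therefore has a right adjoint $R_\KK^\GG:\Rep\GG\to\Rep\KK$. The integrals on $\GG/\KK$ are identified with the $\KK$-invariants of $R_\KK^\GG\C$, so we compute this module. We ignore parity shifts, and write $\delta_\GG=\det\fg_\od$ and $U=U_\GG$.

\emph{Step 1: $R_{\GG_0}^\GG M\cong M\otimes\delta_\GG$.} This is the Frobenius property of $\UU\fg$ over $\UU\fg_\ev$, cf.~\cite{BF}. For a $\GG_0$-module $N$, filter $\Ind_{\GG_0}^\GG N$ by the powers of the maximal ideal of $\C[\GG/\GG_0]$. The associated graded module is $\bigwedge\fg_\od^*\otimes N$, on which $\fg_\od$ induces the contractions, and the last term of the filtration is $\delta_\GG^{-1}\otimes N$. By the PBW theorem, the natural map
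\[
\UU\fg\otimes_{\UU\fg_\ev}(\delta_\GG^{-1}\otimes N)\longrightarrow\Ind_{\GG_0}^\GG N
\]
is an isomorphism. Hence $\Hom_\GG(\Ind_{\GG_0}^\GG N,M)=\Hom_{\GG_0}(N,M\otimes\delta_\GG)$.

\emph{Step 2: if $U\sub\KK_0$, then $R_{\KK_0}^{\GG_0}\C=\C$.} Let $N$ be a $\KK_0$-module and let $\fu$ be the Lie algebra of $U$. The action map $\fu\otimes\Ind N\to\Ind N$ is induced from the action map $\fu\otimes N\to N$. By exactness, the $U$-coinvariants of $\Ind N$ are $\Ind_{\KK_0/U}^{\GG_0/U}(N_U)$. The groups $\KK_0/U$ and $\GG_0/U$ are reductive, so their invariants and coinvariants agree. Frobenius reciprocity now gives $\Hom_{\GG_0}(\Ind N,\C)=\Hom_{\KK_0}(N,\C)$, naturally in $N$.

\emph{Step 3: if $U\not\sub\KK_0$, then $R_{\KK_0}^{\GG_0}\C=0$.} By Step 2 we may replace $\GG_0$ by $\KK_0U$. Choose a normal subgroup $U'\sub U$ of codimension one containing $U\cap\KK_0$. As a $U$-module, $\Ind N$ is induced from $U\cap\KK_0$, and hence from a $U'$-module $N'$. So it has the form $\C[t]\otimes N'$, with an element of $\fu$ acting as $\partial_t$. This operator is surjective, so $\Hom_{\GG_0}(\Ind N,\C)=0$.

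Since $R_{\KK_0}^\KK R_\KK^\GG=R_{\KK_0}^{\GG_0}R_{\GG_0}^\GG$, and $R_{\KK_0}^{\GG_0}$ commutes with twisting by characters of $\GG_0$, we get an isomorphism of $\KK_0$-modules
\[
R_\KK^\GG\C\otimes\delta_\KK\cong R_{\KK_0}^{\GG_0}\C\otimes\delta_\GG .
\]
Thus $R_\KK^\GG\C=0$ unless $U\sub\KK$, in which case it is one-dimensional with $\KK_0$-character $\det(\fg_\od/\fk_\od)$. Odd elements act by zero on a one-dimensional module, and the theorem follows.
\end{proof}

\begin{lemma}[cf.~{\cite[Lem.~3.3]{SSV}}]\label{lem ideal}
If $\KK$ is admissible, the kernel of a nonzero integral on $\GG/\KK$ contains no nonzero ideal.
\end{lemma}

\begin{proof}
The largest ideal in the kernel is proper and $\GG$-stable. Since $\GG/\KK$ is affine and homogeneous, it is zero.
\end{proof}

\section{Splitting subgroups, Sylow subgroups and $0$-groups}

\subsection{Transitivity}
An admissible subgroup $\KK$ is splitting exactly when $\GG/\KK$ has an integral $\iota$ with $\iota(1)=1$. In that case $U_\GG\sub\KK$ by Theorem \ref{thm integral}. Also, $M$ is a direct summand of $\Ind_\KK^\GG M=\C[\GG/\KK]\otimes M$ for every $\GG$-module $M$. So, as in \cite{SSh}, restriction to $\KK$ is injective on all $\Ext$ groups. In particular, the trivial subgroup is splitting if and only if $\Rep\GG$ is semisimple.

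\begin{prop}[cf.~{\cite[Cor.~6.4]{SSV}}]\label{prop transitive}
Let $\KK\sub\HH$ be admissible subgroups of $\GG$. Then $\KK$ is splitting in $\GG$ if and only if $\KK$ is splitting in $\HH$ and $\HH$ is splitting in $\GG$.
\end{prop}

\begin{proof}
Given integrals $\iota_1$ on $\GG/\HH$ and $\iota_2$ on $\HH/\KK$, the composition $\iota=\iota_1\circ\Ind_\HH^\GG(\iota_2)$ is an integral on $\GG/\KK$ with $\iota(1)=\iota_1(1)\iota_2(1)$. This proves one direction.

Conversely, let $\KK$ be splitting in $\GG$. Then $\HH$ is splitting, because $\C[\GG/\HH]\sub\C[\GG/\KK]$. By Theorem \ref{thm integral}, we have $U_\HH\sub U_\GG\sub\KK$, and $\KK_0$ acts trivially on $\det(\fg_\od/\fk_\od)$ and on $\det(\fg_\od/\fh_\od)$. It therefore acts trivially on $\det(\fh_\od/\fk_\od)$, and we may choose both $\iota_1$ and $\iota_2$ nonzero. By exactness $\Ind_\HH^\GG(\iota_2)$ is surjective, so $\iota\neq0$. Uniqueness of the integral on $\GG/\KK$ gives $\iota(1)\neq0$, whence $\iota_2(1)\neq0$.
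\end{proof}

Sylow subgroups exist by the descending chain condition. By Proposition \ref{prop transitive} they are exactly the splitting $0$-subgroups, and the Sylow subgroups of a splitting subgroup $\HH$ are the Sylow subgroups of $\GG$ contained in $\HH$. Since $\HH^\circ$ is always splitting in $\HH$, Sylow subgroups are connected. We use these facts without further comment.

\subsection{Normal subgroups and quotients}

\begin{lemma}\label{lem normal}
Let $\NN$ be normal in $\GG$, and let $\pi:\GG\to\QQ=\GG/\NN$ be the quotient map.
\begin{enumerate}
\item Images and preimages of splitting subgroups under $\pi$ are splitting.
\item If $\KK$ is splitting in $\GG$, then $\KK\cap\NN$ is splitting in $\NN$.
\item If $\NN$ is unipotent, then it lies in every splitting subgroup of $\GG$.
\item If $\KK$ is a Sylow subgroup of $\GG$, then $\pi(\KK)$ is a Sylow subgroup of $\QQ$. In particular, quotients of $0$-groups are $0$-groups, and $0$-groups have no nontrivial characters.
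\end{enumerate}
\end{lemma}

\begin{proof}
Let $\KK$ be splitting in $\GG$. By Lemma \ref{lem admissible} and Proposition \ref{prop transitive}, $\KK\NN$ is splitting in $\GG$ and $\KK$ is splitting in $\KK\NN$. Now (1) follows from $\GG/\pi^{-1}(\KK')\cong\QQ/\KK'$, and (2) from $\KK\NN/\KK\cong\NN/(\KK\cap\NN)$.

In (3), a complement to the constants in $\C[\NN/(\KK\cap\NN)]$ has no invariant vectors, and so it is zero. As this homogeneous space is affine, $\KK\cap\NN=\NN$.

For (4), if $\KK'$ is splitting in $\pi(\KK)$, then its preimage in $\KK$ is splitting in $\KK$, and so equals $\KK$. Finally, $\G_m$ is not a $0$-group.
\end{proof}

If $\GG$ is connected and $\NN$ is finite, (1) and (4) show that the Sylow subgroups of $\GG$ and $\GG/\NN$ have the same Lie superalgebras.

\subsection{Self-commuting elements}
The following lemma and its proof are taken from \cite[Thm.~2.15]{SSh}, where $\GG$ is quasireductive.

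\begin{lemma}\label{lem square zero}
If $\KK$ is splitting in $\GG$, then every $x\in\fg_\od$ with $[x,x]=0$ has a $\GG_0$-conjugate in $\fk$.
\end{lemma}

\begin{proof}
Otherwise the vector field $x$ has no zero on $\GG/\KK$. By the Nullstellensatz there are even functions $a_i$ and odd functions $f_i$ with $\sum a_ix(f_i)\equiv1$ modulo nilpotents. Put $f=\sum a_if_i$. Then $x(f)$ is invertible and is killed by $x$. Hence $x(f/x(f))=1$, and every integral vanishes on $1$.
\end{proof}

\subsection{The role of admissibility}

\begin{example}\label{ex admissible}
Let $G=SL(2)\ltimes\C^2$ act on the affine plane, and let $K$ be the unipotent group of transformations $(u,v)\mapsto(u+bv+a,\,v+b)$. It acts simply transitively, so $G/K\cong SL(2)$ is affine. As $K$ is unipotent, $G/K$ carries a $G$-invariant volume form $\omega$. The functional $f\mapsto\int_{SU(2)}f\omega$ is $G$-invariant by Stokes' theorem, and it does not vanish on $1$.

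Thus both $K$ and the normal subgroup $\C^2$ would be splitting if we asked only for an affine quotient. Both would have least dimension, because $H^2(G,\C)\neq0$ cannot embed in the second cohomology of a group of dimension at most one. They are not conjugate.
\end{example}

\section{Sylow subgroups of almost simple supergroups}\label{section almost simple}

\subsection{Almost simple supergroups}
A connected supergroup $\GG$ is \emph{almost simple} if $\fg$ has a simple ideal $\fa$ with zero centralizer. Then $\fa\sub\fg\sub\Der\fa$, and $\GG\to\Aut\fa$ has finite kernel. In particular, the Lie superalgebras of the Sylow subgroups depend only on $\fg$.

Let $\Lambda=\C[\xi_1,\dots,\xi_n]$ be a Grassmann algebra, and let $W(n)=\Der\Lambda=\bigoplus_{j\geq-1}W_j$ with its usual grading. The subalgebras $S(n)$, $\tS(n)$ (for even $n$) and $\tH(n)$ are the stabilizers of the forms $d\xi$, $(1+\xi_1\cdots\xi_n)d\xi$ and $\sum(d\xi_i)^2$. One has $\tS(n)=(1-\xi_1\cdots\xi_n)S(n)$. Passing to Hamiltonians identifies $\tH(n)$ with $\Lambda/\C$ under the Poisson bracket, and the ideal $H(n)$ is spanned by the monomials of degree less than $n$.

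We use the following results of \cite{K}. A simple Lie superalgebra $\fa$ is either quasireductive (that is, $\fa_\ev$ is reductive and acts semisimply on $\fa$), or it is one of
\begin{equation}\label{eq list}
W(n),\ n\geq3;\qquad S(n),\ n\geq4;\qquad \tS(n),\ n\geq4\text{ even};\qquad H(n),\ n\geq5.
\end{equation}
By \cite[Prop.~5.1.2]{K}, $\Der\fa$ is $\fa$ or the extension of $\fa$ by a grading operator, with three exceptions:
\begin{itemize}
\item $\Der\mathfrak{psq}(n)=\mathfrak{pq}(n)$;
\item $\Der\fa=\fa\rtimes\mathfrak{sl}(2)$ for $\fa=\mathfrak{psl}(2|2)\cong H(4)$;
\item $\Der H(n)$ is the extension of $\tH(n)$ by a grading operator for $n\geq5$.
\end{itemize}
In particular $\dim(\Der\fa/\fa)\leq3$.

\begin{lemma}\label{lem almost simple}
Let $\GG$ be almost simple with no nontrivial character. Then $\GG$ is quasireductive, or $\fg$ appears in \eqref{eq list}, or $\fg\cong\tH(n)$ with $n\geq4$.
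\end{lemma}

\begin{proof}
An outer grading operator corresponds to a character of $(\Aut\fa)^\circ$, which must be trivial on $\GG$. This settles every case except $\fa=\mathfrak{psl}(2|2)$. There $\fg/\fa$ is the Lie algebra of a connected subgroup of $SL(2)$ without nontrivial characters, so it is $0$, $\mathfrak{sl}(2)$, or a nilpotent line. All nilpotent lines are conjugate, and $\tH(4)/H(4)$ is one of them.
\end{proof}

\subsection{Some subgroups in Cartan type}\label{section subgroups}
From now until Theorem \ref{thm cartan} is proved, $\fg$ appears in \eqref{eq list} or is $\tH(n)$ with $n\geq4$, and $\GG\sub\Aut\Lambda$ is the corresponding connected subgroup. We say that $\fg$ is \emph{Hamiltonian} if it is $H(n)$ or $\tH(n)$.

We have $\GG_0=L\ltimes U_\GG$, where $L$ is $GL(n)$, $SL(n)$ or $SO(n)$. The Lie algebras of the two factors are $\fl=\fg\cap W_0$ and $\fu=\fg\cap(W_2+W_4+\cdots)$. Let $\PP^+\sub\PP$ be the connected subgroups with
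\[
\fp=\fg\cap W_{\geq0},\qquad \fp^+=\fg\cap W_{\geq1}.
\]
Then $\PP=L\ltimes\PP^+$ with $\PP^+$ unipotent, and $\C[\GG/\PP]=\Lambda$. Put $V=\fg/\fp=W_{-1}$. We write $\tilde\partial_i=(1-\xi_1\cdots\xi_n)\partial_i$ if $\fg=\tS(n)$, and $\tilde\partial_i=\partial_i$ otherwise.

Let $d=2$ if $\fg$ is Hamiltonian and $d=1$ otherwise, and let $I=(\xi_{d+1},\dots,\xi_n)\sub\Lambda$. Define
\[
\fm=\begin{cases}
\{D\in\fg:\ D(I)\sub I,\ D(\xi_1)\in\C[\xi_1]+I^2\}&\text{if }d=1,\\
\{D\in\fg:\ D(I)\sub I\}&\text{if }d=2.
\end{cases}
\]
For $d=1$ this is the stabilizer of $I$ and of $\C[\xi_1]+I^2$. For $d=2$ it consists of the elements with Hamiltonian in $\C[\xi_1,\xi_2]+I^2$. In both cases $\fm\supseteq\fg\cap W_{\geq2}$, and $\fm\cap\fl$ is the stabilizer of the decomposition
\begin{equation}\label{eq decomposition}
V=\langle\partial_1,\dots,\partial_d\rangle\oplus\langle\partial_{d+1},\dots,\partial_n\rangle .
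\end{equation}
So the corresponding connected subgroup $\MM$ is admissible. For $\fg=W(n)$ and for Hamiltonian $\fg$, a basis of $\fg/\fm$ is given respectively by
\begin{equation}\label{eq basis}
\partial_j,\ \xi_1\partial_j,\ \xi_j\partial_1,\ \xi_1\xi_j\partial_1\quad(j\geq2);\qquad\quad
\xi_j,\ \xi_1\xi_j,\ \xi_2\xi_j,\ \xi_1\xi_2\xi_j\quad(j\geq3).
\end{equation}
In both cases $\MM_0$ acts trivially on $\det(\fg_\od/\fm_\od)$. By Theorem \ref{thm integral}, $\GG/\MM$ then has a nonzero integral.

In all types, $\MM$ acts on $\Lambda/I$ through a group $\G_m\ltimes\G_a^{0|d}$, whose second factor consists of the translations. Let $\JJ$ be the kernel of this action, and let $\OO$ be the preimage of the translations. Then $\fj=\fl'\ltimes\fj^+$, where $\fj^+=\fj\cap\fp^+$, and $\fl'$ is $\mathfrak{gl}(n-1)$, $\mathfrak{sl}(n-1)$ or $\mathfrak{so}(n-2)$. Moreover
\begin{equation}\label{eq o}
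\fo=\langle\tilde\partial_1,\dots,\tilde\partial_d\rangle\oplus\fl'\oplus\fj^+ .
\end{equation}

\begin{lemma}\label{lem unique in M}
The only Sylow subgroup of $\PP$ is $\PP^+$, and the only Sylow subgroup of $\MM$ is $\OO$.
\end{lemma}

\begin{proof}
Both subgroups are normal with reductive quotient, and hence splitting. The claim for $\PP$ follows from Lemma \ref{lem normal}(3).

Let $\KK$ be splitting in $\MM$. Lemma \ref{lem normal} shows that $\KK\cap\JJ$ is splitting in $\JJ$, so that $\fj^+\sub\fk$. It also shows that the image of $\KK$ in $\MM/\JJ$ contains the translations. As $\fj_\od\sub\fj^+$, we get $\tilde\partial_i\in\fk$ for $i\leq d$. For $A\in\fl'$, viewed as a vector field if $d=1$ and as a Hamiltonian if $d=2$, we have $\xi_1A\in\fj^+$ and $[\tilde\partial_1,\xi_1A]\equiv\pm A$ modulo $\fj^+$. Thus $\fl'\sub\fk$, and $\OO\sub\KK$.
\end{proof}

\subsection{Proper splitting subgroups}
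For a subalgebra $\fk\sub\fg$, write $V_\fk$ for its image in $V$.

\begin{prop}\label{prop proper}
Assume that $\fg$ is not $\tH(n)$ with $n$ odd.
\begin{enumerate}
\item If a subalgebra $\fk$ contains $\fu$ and has $V_\fk=V$, then $\fk=\fg$.
\item A proper connected splitting subgroup of $\GG$ lies in $\PP$ or in a conjugate of $\MM$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bigoplus\fg_j=\gr\fg$ be the graded superalgebra associated with the filtration by degree. It is $S(n)$ if $\fg=\tS(n)$, and $\fg$ otherwise.

(1) The subalgebra $\gr\fk$ contains $\fg_{-1}$ and $\fu$, hence also $\fg_1=[\fg_{-1},\fg_2]$. Each of $W(n)$, $S(n)$, $H(n)$ is generated by its components of degree $\pm1$ (see \cite[\S3]{K}), and $\tH(n)=H(n)+\fu$ for even $n$. So $\gr\fk=\gr\fg$.

(2) Let $\KK$ be such a subgroup, not contained in $\PP$. Then $U_\GG\sub\KK$, and $0\neq V_\fk\neq V$ by (1). We have $\KK_0=L_\KK\ltimes U_\GG$, where $L_\KK=\KK_0\cap L$ is reductive and preserves $V_\fk$. Let $\fl_\KK$ be its Lie algebra. Bracketing an element of $\fg_2\sub\fu$ with two odd elements of $\fk$ and taking the component of degree zero, we find
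\begin{equation}\label{eq key}
[V_\fk,[V_\fk,\fg_2]]\sub\fl_\KK .
\end{equation}
We claim that, after conjugating by $L$, the space $V_\fk$ is the first summand in \eqref{eq decomposition} and $\fl_\KK$ preserves both summands.

\emph{The case $d=1$.} We may assume that $V_\fk=\langle\partial_1,\dots,\partial_s\rangle$ and that $L_\KK$ preserves the complement $\langle\partial_{s+1},\dots,\partial_n\rangle$. Suppose that $s\geq2$. Put
\[
y=\xi_1\xi_2\xi_n\partial_1\ \text{ if }\fg=W(n),\qquad y=\xi_1\xi_2\xi_n\partial_1-\xi_3\xi_2\xi_n\partial_3\ \text{ otherwise}.
\]
In the second case $n\geq4$ and $y$ has divergence zero, so $y\in\fg_2$ in both cases. By \eqref{eq key}, $\fl_\KK$ contains $[\partial_2,[\partial_1,y]]=\xi_n\partial_1$, which does not preserve the complement. Hence $s=1$.

\emph{The case $d=2$.} Here $V$ is a quadratic space, $\fl=\bigwedge^2V$, $\fg_2=\bigwedge^4V$, and $V$ acts by contractions. By \eqref{eq key},
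\begin{equation}\label{eq plane}
\textstyle\bigwedge^2\Pi^\perp\sub\fl_\KK\quad\text{for every plane }\Pi\sub V_\fk .
\end{equation}
Since $\fg\cap W_{-1}$ is abelian, Lemma \ref{lem square zero} shows that $V_\fk$ meets every $SO(V)$-orbit in $V$. So it contains a non-isotropic vector $v$ and a nonzero isotropic vector.

Suppose that the radical $Z$ of $V_\fk$ contains a vector $z\neq0$. The space $(Z+\C v)^\perp$ contains $Z$, and it has dimension $n-2$ if $\dim Z=1$. So it contains a vector $w\notin\C z$. Taking $\Pi=\langle z,v\rangle$ in \eqref{eq plane} gives $0\neq z\wedge w\in\fl_\KK$. This element acts by zero on the quotients of the $L_\KK$-stable flag $0\sub Z\sub Z^\perp\sub V$. That is impossible, because $V$ is a semisimple $L_\KK$-module. Hence $V_\fk$ is nondegenerate, of dimension at least two.

If $V_\fk$ contained orthonormal vectors $v_1,v_2,v_3$, then for $0\neq w\in V_\fk^\perp$ we would have $v_3\wedge w\in\fl_\KK$ by \eqref{eq plane}. This element does not preserve $V_\fk$. So $V_\fk$ is a nondegenerate plane, and the claim follows.

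The claim gives $\fk_\ev\sub\fm$. Let $y=y_{-1}+y_1+\cdots$ be an odd element of $\fk$ with $y_{-1}\neq0$; such elements span $\fk_\od$. The degree zero component $2[y_{-1},y_1]$ of $[y,y]$ lies in $\fl_\KK\sub\fm$. We compute using \eqref{eq basis}, working in $W(n)$ when $d=1$. Modulo $\fm$, the element $y_1$ is $\xi_1\eta\,\partial_1$ or $\xi_1\xi_2\eta$, where $\eta\in\langle\xi_{d+1},\dots,\xi_n\rangle$. Then $[y_{-1},y_1]$ is congruent to a nonzero multiple of $\eta\,\partial_1$, or to $\zeta\eta$ with $0\neq\zeta\in\langle\xi_1,\xi_2\rangle$. Hence $\eta=0$, and $y\in\fm$.
\end{proof}

\subsection{Volumes}
It remains to decide when $\PP$ and $\MM$ are splitting.

\begin{lemma}\label{lem P}
The subgroup $\PP$ is splitting if and only if $\fg=\tS(n)$.
\end{lemma}

\begin{proof}
If $\fg=\tS(n)$, then $f\mapsto\int f\,(1+\xi_1\cdots\xi_n)d\xi$ is an integral on $\GG/\PP$ which does not vanish on $1$. Otherwise $\partial_1\in\fg$, and every integral vanishes on $1=\partial_1\xi_1$.
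\end{proof}

\begin{lemma}\label{lem W}
If $\fg$ is $W(n)$, $S(n)$ or $\tS(n)$, then $\MM$ is splitting.
\end{lemma}

\begin{proof}
First let $\fg=W(n)$, and let $\iota$ be a nonzero integral on $\XX=\GG/\MM$. Put $E=\sum\xi_i\partial_i$. The vector fields $\partial_i$, $\xi_i\partial_j$, $\xi_iE$ span the Lie superalgebra of a subgroup $PGL(1|n)\sub\GG$. It is transitive on $\XX$ by \eqref{eq basis}, and the stabilizer is the image of $GL(1|1)\times GL(n-1)$. By \cite[Thm.~1.1]{SSh}, $SL(1|1)$ is splitting in $GL(1|n)$. So $\XX$ has a $PGL(1|n)$-invariant integral which is nonzero on $1$. By Theorem \ref{thm integral} for $PGL(1|n)$, it is proportional to $\iota$. Thus $\iota(1)\neq0$.

Modulo $\fm$, each vector field in \eqref{eq basis} is congruent to an element of $S(n)$ and to an element of $\tS(n)$: replace $\partial_j$ by $\tilde\partial_j$, and $\xi_1\xi_j\partial_1$ by $\xi_1\xi_j\partial_1-\xi_k\xi_j\partial_k$ with $k\neq1,j$. Also $SL(n)$ is transitive on the closed points of $\XX$. So the subgroups of types $S(n)$ and $\tS(n)$ act transitively on $\XX$. The stabilizers are the corresponding subgroups $\MM$, and $\iota$ is again an integral.
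\end{proof}

\begin{prop}\label{prop H}
If $\fg$ is Hamiltonian, then $\MM$ is splitting if and only if $n$ is even.
\end{prop}

\begin{proof}
Let $\YY$ be the supervariety of maps $\phi:\C^{0|2}\to\C^{0|n}$ which pull $\sum(d\xi_i)^2$ back to $(d\theta_1)^2+(d\theta_2)^2$. Write
\[
\phi=z+\theta_1b_1+\theta_2b_2+\theta_1\theta_2c,
\]
where $b_1,b_2$ are vectors with $n$ even entries and $z,c$ are vectors with $n$ odd entries. With the standard form $(\ ,\ )$, the equations of $\YY$ are
\[
(b_i,b_j)=\delta_{ij},\qquad (b_i,c)=0 .
\]
So $\YY$ is smooth of dimension $(2n-3\,|\,2n-2)$, and $\YY_0=SO(n)/SO(n-2)$. The group $\GG$ acts by composition, and the stabilizer of the standard embedding is $\JJ$. By \eqref{eq basis}, $\GG/\JJ$ has the same dimension as $\YY$, and hence $\YY=\GG/\JJ$. The group $\Gamma=\MM/\JJ=SO(2)\ltimes\G_a^{0|2}$ acts on $\YY$ by reparametrization, and $\C[\GG/\MM]=\C[\YY]^\Gamma$.

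The translations in $\Gamma$ act on $\C[\YY]$ by anticommuting odd derivations $D_1,D_2$ of square zero, determined by $D_i\phi=\partial_{\theta_i}\phi$. Explicitly,
\[
D_iz=b_i,\qquad D_1b_2=-c,\qquad D_2b_1=c,\qquad D_1b_1=D_2b_2=D_ic=0 .
\]
Put $u_i=(z,b_i)$ and $h=(z,c)$. Then
\[
D_ih=0,\qquad D_1u_1=D_2u_2=1,\qquad D_1u_2=h,\qquad D_2u_1=-h .
\]
The functions $h$ and $u_1u_2$ are $SO(2)$-invariant, so $h\in\C[\GG/\MM]$. Let $\Phi:\C[\YY]\to\C[\GG/\MM]$ be the projection onto $SO(2)$-invariants followed by $D_2D_1$. It is $\GG$-equivariant and $\C[\GG/\MM]$-linear, and
\[
\Phi(u_1u_2)=D_2(u_2-u_1h)=1+h^2 .
\]
This is a unit, so $\Phi$ is surjective. If $\iota$ is a nonzero integral on $\GG/\MM$, then $\lambda=\iota\circ\Phi$ is a nonzero integral on $\YY$, and
\begin{equation}\label{eq recursion}
\iota(h^k)+\iota(h^{k+2})=\lambda(u_1u_2h^k)\qquad(k\geq0).
\end{equation}

The entries of $z$ are free odd variables, and $\partial_j\in\fg$ acts as $\pm\partial/\partial z_j$. So $\lambda$ vanishes on functions of degree less than $n$ in $z$, and the right side of \eqref{eq recursion} is zero for $k<n-2$.

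At the point of $\YY_0$ where $b_1,b_2$ are the first two basis vectors, we have $c_1=c_2=0$. There $h^{n-1}=0$, and the function $w=u_1u_2h^{n-2}$ equals $(n-2)!\,z_1z_2\,z_3c_3\cdots z_nc_n$. By $SO(n)$-invariance, $h^{n-1}=0$ on $\YY$, and $w\C[\YY]$ is an ideal isomorphic to $\C[\YY_0]$ as an $SO(n)$-module. Lemma \ref{lem ideal} shows that $\lambda$ is nonzero on this ideal. Its $SO(n)$-invariants are spanned by $w$, so $\lambda(w)\neq0$. By \eqref{eq recursion} this says that $\iota(h^{n-2})\neq0$.

Applying \eqref{eq recursion} for $k=0,2,4,\dots$, we conclude that $\iota(1)=\pm\iota(h^{n-2})\neq0$ for even $n$, and $\iota(1)=\pm\iota(h^{n-1})=0$ for odd $n$.
\end{proof}

\subsection{Table of Sylow subgroups}

\begin{thm}\label{thm cartan}
Up to conjugacy, the Sylow subgroups of $\GG$ are as follows.
\renewcommand{\arraystretch}{1.4}
\begin{center}
\begin{tabular}{|c|c|}
\hline
$\fg$ & Sylow subgroups\\
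\hline
$W(n)$, $S(n)$ & $\OO$\\
\hline
$\tS(n)$ & $\OO$ and $\PP^+$\\
\hline
$H(n)$, $\tH(n)$, $n$ even & $\OO$\\
\hline
$H(n)$, $\tH(n)$, $n$ odd & $\GG$\\
\hline
\end{tabular}
\end{center}
For $\fg=\tS(n)$ we have $\dim\OO-\dim\PP^+=(n-1)(n-2)>0$.
\end{thm}

\begin{proof}
Unless $\fg=\tH(n)$ with $n$ odd, the table follows from Lemmas \ref{lem unique in M}, \ref{lem P}, \ref{lem W} and Propositions \ref{prop proper}, \ref{prop H}. In the remaining case, $\GG$ has a normal $0$-subgroup of type $H(n)$ with quotient $\G_a^{0|1}$. By Lemma \ref{lem normal}, a splitting subgroup contains the first and maps onto the second.

For $\tS(n)$, the subgroup $\PP^+$ has codimension $(n^2-1\,|\,n)$. The subgroup $\MM$ has codimension $(2n-2\,|\,2n-2)$, so $\OO$ has codimension $(2n-1\,|\,2n-2)$. The total codimensions differ by $n^2-3n+2$.
\end{proof}

\begin{cor}\label{cor almost simple}
Let $\QQ$ be almost simple with no nontrivial character.
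\begin{enumerate}
\item $\QQ$ is a $0$-group if and only if $\fq$ is $H(n)$ or $\tH(n)$ with $n\geq5$ odd.
\item $\QQ$ has two conjugacy classes of Sylow subgroups if $\fq\cong\tS(n)$ with $n\geq4$, and one class otherwise.
\item The Lie superalgebra of a Sylow subgroup of $\QQ$ has no composition factor $\tS(n)$ with $n\geq4$.
\end{enumerate}
\end{cor}

\begin{proof}
We use Lemma \ref{lem almost simple}. Suppose that $\QQ$ is quasireductive. Then (2) is Theorem \ref{thm SSV}(1). Every nonzero superalgebra in Theorem \ref{thm SSV}(2) has a nonzero abelian ideal, so $\QQ$ is not a $0$-group. Part (3) holds because the composition factors in question have reductive even part, and $\tS(n)$ does not. In the other cases apply Theorem \ref{thm cartan} and \eqref{eq o}.
\end{proof}

\section{Classification of $0$-groups}

\subsection{Minimal normal subgroups}
By a \emph{minimal normal subgroup} we mean one that is minimal among the nontrivial connected normal subgroups. We need the following theorem of \cite{Ch}; see also \cite[\S5.1]{K}. A nonabelian finite-dimensional Lie superalgebra with no proper nonzero ideal stable under all derivations is isomorphic to $\fa\otimes\Lambda(m)$, where $\fa$ is simple and $\Lambda(m)$ is a Grassmann algebra on $m\geq0$ generators.

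\begin{lemma}\label{lem trichotomy}
Let $\GG$ be connected, let $\KK$ be a Sylow subgroup, and let $\NN$ be a minimal normal subgroup not contained in $\KK$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\NN\cong\G_m$ is central.
\item[(ii)] Some proper subgroup of $\GG$ contains $\GG_0$, $\KK$ and $\NN$.
\item[(iii)] $\fn$ contains a simple ideal $\fa$ of $\fg$, and $\KK\CC\neq\GG$, where $\CC$ is the identity component of the centralizer of $\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a minimal ideal $\fii$ of $\fg$ inside $\fn$. Its hull is $\NN$.

Suppose that $\fii$ is abelian, so that $\NN$ is abelian. By Lemma \ref{lem normal}(3), $\NN$ is not unipotent. The maximal torus of $\NN_0$ is therefore nontrivial. It acts trivially on $\fn$ and on $\fg/\fn$, so it is central in $\GG$. Minimality of $\NN$ gives (i).

Otherwise $\fii=\fa\otimes\Lambda(m)$. The centre of $\fn$ is an ideal of $\fg$, and so it is zero by minimality of $\NN$. Hence $\NN$ acts on $\fii$ with finite kernel.

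Assume that $m>0$. Let $\fb=\fa\otimes\Lambda^+$, where $\Lambda^+$ is the maximal ideal of $\Lambda(m)$. This is the solvable radical of $\fii$, and it is a maximal ideal of $\fii$. Its normalizer $\GG'$ contains $\GG_0$ and $\NN$, and $\GG'\neq\GG$ because $\fii$ is minimal. The hull of $\fb$ is normal in $\NN$ and acts unipotently on $\fii$, so it is unipotent. Parts (2) and (3) of Lemma \ref{lem normal} give $\fb\sub\fk$. The $\fk$-submodule generated by $\fb$ is an ideal of $\fii$ contained in $\fk$. It is not $\fii$, since $\NN\not\sub\KK$. So it is $\fb$. This means that $\KK\sub\GG'$, and (ii) holds.

Finally let $m=0$, and suppose that $\KK\CC=\GG$. Since $\CC$ centralizes $\NN$, the subalgebra $\fk\cap\fn$ is an ideal of $\fg$. By minimality of $\NN$, the group $\KK\cap\NN$ is finite. It is splitting in $\NN$, so $\Rep\NN$ is semisimple. An $\NN$-stable complement to the ideal $\fn$ in $\fg$ commutes with $\fn$, whence $\GG=\NN\CC$. Thus $\GG/\CC$ is a nontrivial quotient of $\NN$, and its trivial subgroup is splitting. But $\GG/\CC$ is also a quotient of $\KK$, and so it is a $0$-group. This contradiction proves (iii).
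\end{proof}

\subsection{Classification theorem}

\begin{prop}\label{prop quotient}
Let $\GG$ be connected and not a $0$-group. Then $\GG$ has a quotient $\QQ$ which is either $\G_m$, or is almost simple, has no nontrivial character, and is not a $0$-group.
\end{prop}

\begin{proof}
We may assume that $\GG$ has no nontrivial character. Let $\KK$ be a Sylow subgroup, and let $\NN'$ be a connected normal subgroup of largest dimension with $\KK\NN'\neq\GG$. By Lemma \ref{lem normal}(4) we may pass to $\GG/\NN'$. Then $\KK\neq\GG$, but $\KK\NN=\GG$ for a minimal normal subgroup $\NN$.

Apply Lemma \ref{lem trichotomy}. Case (ii) is impossible. In case (i), $\KK$ is normal and $\GG/\KK\cong\G_m$, which we have excluded. In case (iii), $\GG/\CC$ is almost simple, and the image of $\KK$ is a proper splitting subgroup of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 0groups}]
The conditions are necessary by Lemma \ref{lem normal}(4) and Corollary \ref{cor almost simple}(1). They are sufficient by Proposition \ref{prop quotient} and Corollary \ref{cor almost simple}(1).
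\end{proof}

\section{Conjugacy classes of Sylow subgroups}

\subsection{Quotients of type $\tS$}
In this subsection $\QQ$ is connected with $\fq=\tS(n)$, $n\geq4$, and $\OO,\PP^+\sub\QQ$ are the Sylow subgroups of Theorem \ref{thm cartan}. We show that a Sylow subgroup lying over $\OO$ never has least dimension.

\begin{lemma}\label{lem tS}
\leavevmode
\begin{enumerate}
\item No proper subgroup of $\QQ$ contains both $\QQ_0$ and $\OO$.
\item There is no nonzero $\mathfrak{sl}(n)$-invariant bilinear form on $\fq_\od$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\fk$ contains $\fq_\ev$ and $\fo$, then $V_\fk$ is nonzero and $\mathfrak{sl}(n)$-stable. So (1) follows from Proposition \ref{prop proper}(1).

Let $\omega_i$ be the fundamental weights, with $\omega_1$ the highest weight of $\langle\xi_1,\dots,\xi_n\rangle$. The simple constituents of $\fq_\od$ have highest weights $\omega_{n-1}$ and $\omega_{j+1}+\omega_{n-1}$, for odd $j$ with $1\leq j\leq n-3$. None of these involves $\omega_1$, while the highest weights of their duals all do. This gives (2).
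\end{proof}

\begin{prop}\label{prop descent}
Let $\pi:\GG\to\QQ$ be surjective, with $\GG$ connected, and let $\KK$ be a Sylow subgroup of $\GG$ with $\pi(\KK)=\OO$. Then $\GG$ has a splitting subgroup of dimension $\dim\KK-(n-1)(n-2)$.
\end{prop}

\begin{proof}
Let $\HH$ be minimal among the connected splitting subgroups of $\GG$ which contain $\KK$ and map onto $\QQ$. Put $\RR=(\HH\cap\ker\pi)^\circ$. It suffices to show that $\RR\sub\KK$. Indeed, then $\dim\KK=\dim\RR+\dim\OO$, while the preimage of $\PP^+$ in $\HH$ is splitting and has dimension $\dim\RR+\dim\PP^+$.

Suppose that $\RR\not\sub\KK$. Among the connected normal subgroups $\NN'$ of $\HH$ with $\NN'\sub\RR$ and $\RR\not\sub\KK\NN'$, take one of largest dimension. Replace $\HH$, $\KK$, $\RR$ by their images in $\HH/\NN'$. By Lemma \ref{lem normal}, $\KK$ is still Sylow in $\HH$, and we have:
\begin{enumerate}
\item[(a)] $\RR\not\sub\KK$, but $\RR\sub\KK\NN$ for each nontrivial connected $\NN\sub\RR$ which is normal in $\HH$;
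\item[(b)] no proper connected splitting subgroup of $\HH$ contains $\KK$ and maps onto $\QQ$.
\end{enumerate}
A subgroup containing $\HH_0$ and $\KK$ is connected and splitting, and it maps onto $\QQ$ by Lemma \ref{lem tS}(1). So (b) implies:
\begin{enumerate}
\item[(c)] no proper subgroup of $\HH$ contains both $\HH_0$ and $\KK$.
\end{enumerate}

Let $\NN\sub\RR$ be a minimal normal subgroup of $\HH$. By (a) it is not contained in $\KK$, so Lemma \ref{lem trichotomy} applies. Case (ii) contradicts (c).

In case (iii), $\fh/(\fa+\fc)$ embeds in $\Der\fa/\fa$, and so it has dimension at most three. Since $\fa\sub\fr$, the image of $\fc$ in $\fq$ is a nonzero ideal, hence all of $\fq$. Then $\KK\CC$ contradicts (b).

In case (i), $\KK$ is normal in $\KK\NN$, and we get a character $\chi:\KK\NN\to\KK\NN/\KK\cong\G_m$. By (a), $\chi$ is defined on $\RR$, and $\fr\cap\fk$ is the kernel of $d\chi$ on $\fr$. The connected group $\HH_0$ fixes every character of $\RR_0$, so it normalizes $\fr\cap\fk$. So does $\KK$. By (c), $(\RR\cap\KK)^\circ$ is normal in $\HH$, and by (a) it is then trivial. Hence $\RR=\NN$.

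A Levi factor of $\HH_0$ now has Lie algebra $\mathfrak{sl}(n)\times\fn$. So $\HH_0$ has a character $\mu$ which is nontrivial on $\NN$. The form $d\mu([x,y])$ on $\fh_\od\cong\fq_\od$ is $\mathfrak{sl}(n)$-invariant, and it vanishes by Lemma \ref{lem tS}(2). Thus $\mu$ extends to a character of $\HH$. The group $(\ker\mu)^\circ$ is proper and splitting, and it maps onto $\QQ$. It contains $\KK$, because a $0$-group has no nontrivial character. This contradicts (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
We use induction on $\dim\GG$. The Sylow subgroups of $\GG$ are those of $\GG^\circ$, so we may assume that $\GG$ is connected. If $\GG$ is a $0$-group, then it is its only splitting subgroup, and it has no quotient of type $\tS(n)$ by Theorem \ref{thm 0groups}. All the assertions about $\GG$ then hold.

Otherwise let $\pi:\GG\to\QQ$ be a quotient as in Proposition \ref{prop quotient}. By Corollary \ref{cor almost simple}, we may choose representatives for the classes of Sylow subgroups of $\QQ$ as follows. If $\fq\cong\tS(n)$ with $n\geq4$, they are $\OO_1=\PP^+$ and $\OO_2=\OO$. In every other case there is a single representative $\OO_1$, which is trivial if $\QQ=\G_m$. Put
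\[
\GG_i=\pi^{-1}(\OO_i)^\circ .
\]
These are splitting subgroups of smaller dimension than $\GG$. By Lemma \ref{lem normal}(4) and the surjectivity of $\GG_0\to\QQ_0$, every Sylow subgroup of $\GG$ is conjugate to a Sylow subgroup of some $\GG_i$.

(1) By Proposition \ref{prop descent}, a Sylow subgroup of least dimension does not map onto a conjugate of $\OO_2$. So it is conjugate into $\GG_1$, where it again has least dimension. Now apply induction.

(2) The composition factors of $\fg_i$ are those of the Lie superalgebra of $\ker\pi$ together with those of $\fo_i$. By Corollary \ref{cor almost simple}(3), at most $r$ of them have type $\tS$, and exactly $r-1$ do when there are two subgroups $\GG_i$. The bound $2^r$ follows by induction.

To see that it is attained, take the product of $r$ copies of a connected supergroup of type $\tS(4)$, and choose $\OO$ or $\PP^+$ in each factor. The product of the chosen subgroups is splitting, and a Sylow subgroup inside it projects onto each of them. Different choices give non-conjugate Sylow subgroups.

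(3) Clearly (a) implies (b). If (c) holds for $\GG$, then there is only the subgroup $\GG_1$, and (c) holds for $\GG_1$ as well. So (c) implies (a) by induction.

Finally, suppose that (c) fails. Then some connected splitting subgroup $\HH$ maps onto a supergroup of type $\tS(n)$. The preimage of $\OO$ in $\HH$ contains a Sylow subgroup $\KK$ of $\GG$, and $\KK$ maps onto $\OO$. Proposition \ref{prop descent}, applied to $\HH$, gives a splitting subgroup of smaller dimension than $\KK$, and it contains another Sylow subgroup of $\GG$. So (b) fails. \qed

\section{Maximal $0$-subgroups}

We finish with the proof of Theorem \ref{thm maximal}. The idea is to embed a continuous family of local superalgebras in $\mathfrak{gl}(4|6)$, and to recover each of them from any quasireductive $0$-subgroup containing its odd part.

Let $V$ be a six-dimensional vector space, and let $R\sub\bigwedge^2V$ have codimension three. Then
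\[
A_R=\C\oplus V\oplus\Big({\textstyle\bigwedge^2}V/R\Big)
\]
is a local supercommutative algebra of dimension $(4|6)$, generated by its odd part $V$. Two such algebras are isomorphic only if the subspaces $R$ lie in one $PGL(V)$-orbit. The Grassmannian of these subspaces has dimension $36$, and $\dim PGL(V)=35$. So there are infinitely many isomorphism classes.

Let $A_R$ act on itself by multiplication. Then $V$ becomes an odd abelian subalgebra $\fa_R\sub\mathfrak{gl}(A_R)\cong\mathfrak{gl}(4|6)$, whose centralizer is $A_R$. The corresponding subgroup $\AAA_R\cong\G_a^{0|6}$ is a quasireductive $0$-group.

\begin{lemma}\label{lem recover}
If $\KK\sub GL(A_R)$ is a quasireductive $0$-subgroup containing $\AAA_R$, then $\fa_R=[\fk_\ev,\fk_\od]+\mathfrak{z}(\fk)$.
\end{lemma}

\begin{proof}
An even central element of $\fk$ is semisimple and lies in the local algebra $A_R$, so it is a scalar. As $\KK$ has no nontrivial character, this scalar has supertrace zero, and so it vanishes. Hence the central extension in Theorem \ref{thm SSV}(2) has odd kernel. Such an extension splits, because $\fk_\ev$ acts semisimply on $\fk_\od$. Enlarging $\fv$, we may write
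\[
\fk=\Big(\Big(\bigoplus_i\fs_i\otimes\C[\theta_i]\Big)\rtimes\fd\Big)\times\fv .
\]
Then $\fb=[\fk_\ev,\fk_\od]+\mathfrak{z}(\fk)$ is the odd abelian subalgebra $\bigoplus_i\fs_i\theta_i\oplus\fv$.

For $x\in\fa_R$, write $x\equiv\sum_i\big(a_i(x)\theta_i+c_i(x)\partial_{\theta_i}\big)$ modulo $\fv$, with $a_i(x)\in\fs_i$ and $c_i(x)\in\C$. Since $\fa_R$ is abelian,
\[
c_i(x)a_i(y)+c_i(y)a_i(x)=0\qquad(x,y\in\fa_R).
\]
Suppose that $c_i(x)\neq0$ for some $x$. Taking $y=x$ gives $a_i(x)=0$, and then $a_i(y)=0$ for all $y$. So $\fs_i$ centralizes $\fa_R$, which is impossible because $A_R$ is supercommutative. Thus all the $c_i$ vanish, and $\fa_R\sub\fb$. Conversely $\fb$ is odd and centralizes $\fa_R$, so $\fb\sub(A_R)_\od=\fa_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm maximal}]
Since $0$-groups are connected, each $\AAA_R$ lies in a maximal quasireductive $0$-subgroup $\KK_R$. By Lemma \ref{lem recover}, the conjugacy class of $\KK_R$ determines that of $\fa_R$. It therefore determines, up to isomorphism, the unital associative algebra $A_R$ which $\fa_R$ generates. There are infinitely many such algebras, and the theorem follows.
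\end{proof}

\end{document}
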